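# A critical point for a class of gradient fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the zero tilt phase diagram of gradient fields on $\mathbb Z^d$ with potentials
$$e^{-V(x)}=p\,g(\sqrt q\,x)+(1-p)\,g(x),$$
where $g$ is a scale mixture of Gaussians close to $e^{-x^2/2}$. The choice $g(x)=e^{-x^2/2}$ is the model of Biskup and Kotecký. We prove two results for almost every $g$ in an explicit class. In dimension $d\ge2$ the Gibbs phase rule holds: there are at most three phases for every $(p,q)$. In dimension $d\ge3$ a line of first order transitions comes from $q=\infty$ and ends at a critical point, where the coexisting phases merge and the phase is unique. The proofs use the associated random conductance model and need no symmetry between the phases.

**Mathematics Subject Classification.** 82B26, 82B27, 82B20.

## 1 Introduction

A gradient field is a random height function $\varphi:\mathbb Z^d\to\mathbb R$ whose energy depends only on differences of neighbouring heights. Its formal law is
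$$\frac1Z\exp\Big(-\sum_{x\sim y}V(\varphi_y-\varphi_x)\Big)\prod_x d\varphi_x .\tag{1.1}$$
Such fields are effective models for interfaces and elastic solids. The expression (1.1) is interpreted through the DLR equations for the gradients, and the shift invariant solutions are sorted by their mean gradient, the tilt.

Uniformly convex potentials have no phase transition. Each tilt carries exactly one ergodic gradient Gibbs measure [14], which scales to a Gaussian free field [22, 17]. Parts of this theory extend to non-convex potentials at high temperature [11] and at low temperature [1]. At arbitrary temperature, localisation [24] and Gaussian scaling limits at zero tilt [10] are now known for large classes of non-convex potentials. These last results do not determine the number of Gibbs measures.

Most of what is known about that number concerns the potentials
$$e^{-V(x)}=\int e^{-\kappa x^2/2}\,\rho(d\kappa)\tag{1.2}$$
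of Biskup and Kotecký [7]. For $\rho=p\delta_q+(1-p)\delta_1$, $d=2$ and large $q$, they found a value of $p$ with two ergodic gradient Gibbs measures of zero tilt. Biskup and Spohn [8] showed that every such measure has a Gaussian scaling limit. Buchholz [9] described these measures by a monotone random conductance model. He proved uniqueness for all but countably many $p$ at each $q$, and for $q$ close to one when $d\ge4$.

So the transition is present for large $q$ and absent for small $q$. How it disappears has remained open. The point of disappearance is discussed in [8, Remarks 2.5(6)], and a change from discontinuous to continuous behaviour is conjectured at the end of [9, Section 5].

The expected picture is that of a liquid and its vapour: the coexistence line ends at a point where the two phases become identical. This does not follow from general principles. A line could stop while the jump is still positive, as it does for the Ising chain with inverse square interaction [2]. It could also run into a point with infinitely many phases. For Ising and planar Potts models, continuity is proved with special graphical representations [4, 12], and asymmetric examples such as [21] are solved by a mapping to the Ising model. Without such structure one can establish first order transitions (see [19] for a recent example), but the methods work away from the end of the line. Even the Gibbs phase rule, which allows at most three phases in a diagram with two parameters, is in general only a heuristic [23].

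We prove the expected picture in dimension $d\ge3$ for almost every small perturbation of the Biskup–Kotecký family within the class (1.2). To our knowledge this is the first proof of a critical point for a gradient field of this class.

The argument has two parts. The first is the phase rule. A dimension count for convex functions, in the tradition of [5, 20], shows that for generic $\rho$ the one-bond marginals of the phases span an affine space of dimension at most two. This alone does not bound the number of phases. The new ingredient is that the massless field couples each bond to infinitely many others. As a result, the extreme tails of the effective conductance seen by a single bond identify the softest and the hardest phase. Together with an entropic form of the four functions theorem [18], this leaves room for only three phases.

The second part shows that a line cannot stop at a point with finitely many phases, unless the phase there is unique. It rests on a variance bound for a local order parameter that is uniform in $\rho$. The bound is of infrared type [13]. The use of such bounds to exclude intermediate values of an order parameter goes back to [6], and diagonal reflections are used for related purposes in [3].

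Section 2 states the results. Section 3 introduces the random conductance model and Section 4 collects its basic properties. The phase rule is proved in Section 5 and the existence of the critical point in Section 6. Two appendices contain the correspondence between the two models and some facts on discrete elliptic equations.

## 2 Model and main results

**Gradient Gibbs measures.** Let $d\ge2$ and let $\mathbf E$ be the set of nearest neighbour bonds of $\mathbb Z^d$, oriented in the positive coordinate directions. For a box $\Lambda$, let $E_\Lambda$ be the set of bonds with at least one endpoint in $\Lambda$, and let $\partial\Lambda$ be the outer vertex boundary.

A probability measure $\mu$ on gradient configurations $\eta=\nabla\varphi\in\mathbb R^{\mathbf E}$ is a *gradient Gibbs measure* if the following holds for every box $\Lambda$. Given $(\eta_e)_{e\notin E_\Lambda}$, which fixes the heights outside $\Lambda$ up to a constant, the heights in $\Lambda$ have density proportional to $\exp(-\sum_{e\in E_\Lambda}V(\eta_e))$.

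A *phase* is a shift invariant, ergodic gradient Gibbs measure with $\mu(\eta_e)=0$ and $\mu(\eta_e^2)<\infty$ for all $e$.

**The potentials.** Put $\xi_0=1$, $w_0=1$, and $\xi_j=1+2^{-j-1}$ for $j\ge1$. For $0<\varepsilon\le1$ let
$$\mathcal W_\varepsilon=\prod_{j\ge1}[0,\varepsilon2^{-j}],$$
equipped with the product of the uniform distributions. For $w\in\mathcal W_\varepsilon$, $p\in(0,1)$ and $q\ge1$ define
$$g_w(x)=\sum_{j\ge0}w_je^{-\xi_jx^2/2},\qquad e^{-V_{p,q,w}(x)}=p\,g_w(\sqrt q\,x)+(1-p)\,g_w(x).\tag{2.1}$$
These potentials are even and real analytic. They differ from the Biskup–Kotecký potential $V_{p,q,0}$ by at most $\varepsilon$ in the supremum norm.

Fix $w$. There is always at least one phase (Section 4). We call $(p,q)$ a *uniqueness point* if there is exactly one, and a *coexistence point* otherwise. A *critical point* is a uniqueness point that is a limit of coexistence points.

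**Main results.** The first theorem says that the transition at large $q$ ends at a critical point.

**Theorem 2.1.** *Let $d\ge3$ and $\varepsilon\le\varepsilon_0(d)$. For almost every $w\in\mathcal W_\varepsilon$ there are $q_c\in(1,\infty)$ and a locally Lipschitz function $p:[q_c,\infty)\to(0,1)$ with the following properties.*

1. *For every $q>q_c$ there are at least two phases at $(p(q),q)$.*
2. *There is exactly one phase $\mu_c$ at $(p(q_c),q_c)$.*
3. *If $q_n\downarrow q_c$ and $\mu_n$ is any phase at $(p(q_n),q_n)$, then $\mu_n\to\mu_c$ weakly.*

Any other transition that the model may have also leads to a critical point.

**Theorem 2.2.** *Let $d\ge3$, $Q<\infty$ and $\varepsilon\le\varepsilon_0(d,Q)$. For almost every $w\in\mathcal W_\varepsilon$ the following holds. For every coexistence point $(p_0,q_0)$ with $q_0\le Q$ there are $q_*\in(1,q_0)$ and a Lipschitz function $p:[q_*,q_0]\to(0,1)$ such that $p(q_0)=p_0$, the points $(p(q),q)$ with $q>q_*$ are coexistence points, and $(p(q_*),q_*)$ is a critical point.*

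Both theorems are proved at the end of Section 6. They rely on the Gibbs phase rule, which is proved in Section 5 and also holds in the plane.

**Theorem 2.3.** *Let $d\ge2$ and $\varepsilon\le1$. For almost every $w\in\mathcal W_\varepsilon$ there are at most three phases at every $(p,q)$, and there are three phases at no more than countably many points.*

**Remark 2.4.**

1. The exceptional set of $w$ does not depend on $(p,q)$. This is essential, because the critical point moves with $w$.
2. At a coexistence point the density of hard bonds jumps (Lemma 4.1), so these transitions are of first order. By Theorem 2.1(3), the jump tends to zero at the critical point.
3. By [8, Theorem 2.4], the heights under $\mu_c$ still scale to a Gaussian free field.
4. The theorems do not cover $w=0$, and they do not prove the conjectures of [9] as stated there. Genericity enters Section 6 only through the finiteness of the number of phases.

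## 3 Extended gradient Gibbs measures and the random conductance model

**Extended measures.** In this section and the next, $V$ is given by (1.2). We assume that $\rho$ is a finite measure whose support $S$ is a countable compact subset of $[1,\infty)$, and that every point of $S$ is an atom. Put $b=\max S$. Up to a constant factor, the potential (2.1) corresponds to
$$\rho=\sum_{\sigma\in\{0,1\}}\sum_{j\ge0}e^{h\sigma}w_j\,\delta_{q^\sigma\xi_j},\qquad h=\log\frac p{1-p}.\tag{3.1}$$
We use $h$ and $p$ interchangeably.

For $q>5/4$ a conductance $\kappa_e=q^{\sigma_e}\xi_j$ determines its *label* $(\sigma_e,\xi_j)$. The order that the conductances induce on labels does not depend on $q$. Bonds with $\sigma_e=1$ are *hard* and the others are *soft*. Measures belonging to different $q$ are compared on the compact space of label configurations.

Following [7], the *extension* of a gradient Gibbs measure is the law of $(\eta,\kappa)$ where, given $\eta$, the $\kappa_e$ are independent with laws
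$$e^{V(\eta_e)-s\eta_e^2/2}\rho(ds).\tag{3.2}$$

**Gaussian fields.** Let $\mathcal H\subset\ell^2(\mathbf E)$ be the space of square summable gradients and $\Pi$ the orthogonal projection onto it. For $\kappa\in[1,b]^{\mathbf E}$ let $G_\kappa$ be the inverse of $\Pi\kappa\Pi$ on $\mathcal H$, extended by zero to $\mathcal H^\perp$. Then $0\le G_\kappa\le1$. Let $N_\kappa$ be the centred Gaussian gradient field with covariance $G_\kappa$.

Using only gradients of functions supported in $\Lambda$ defines $G^\Lambda_\kappa$ and $N^\Lambda_\kappa$ in the same way. We write $\Delta^\Lambda_\kappa$ for the Laplacian in $\Lambda$ with conductances $\kappa$ and zero boundary values.

The *cavity conductance* of a bond $e$ is
$$C_e(\kappa)=\min\Big\{\sum_{f\ne e}\kappa_f(\nabla_fu)^2:\ \nabla_eu=1\Big\},\qquad\text{so that}\quad G_\kappa(e,e)=\frac1{\kappa_e+C_e(\kappa)}.\tag{3.3}$$
It is increasing in $\kappa$ and does not depend on $\kappa_e$. By Lemma B.1 it is continuous in the product topology.

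**The random conductance model.** Let $E\subset\mathbf E$ be finite, and let $\kappa^\circ$ equal $1$ on $E$ and $\kappa$ elsewhere. Gaussian integration and the resolvent identity give
$$\frac{dN_\kappa}{dN_{\kappa^\circ}}=\frac{e^{-\frac12\sum_{e\in E}(\kappa_e-1)\eta_e^2}}{W_E(\kappa)},\qquad W_E(\kappa)=\det\nolimits_{E\times E}\big(1+(\kappa-1)G_{\kappa^\circ}\big)^{-1/2}.\tag{3.4}$$
Define
$$\gamma_E(\kappa_E\mid\kappa_{E^c})\propto W_E(\kappa)\prod_{e\in E}\rho(\kappa_e).$$
The chain rule for the densities (3.4) shows that $\gamma$ is a specification on $S^{\mathbf E}$. For two atoms it is the specification of [9]. Its densities with respect to $\rho^{\otimes E}$ are continuous and positive. The one-bond kernel is
$$\gamma(s\mid C_e)=\frac{(s+C_e)^{-1/2}\rho(s)}{z(C_e)},\tag{3.5}$$
where $z$ is the normalisation. From now on, *Gibbs measure* means a Gibbs measure for $\gamma$, and such measures carry a bar.

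**Proposition 3.1.** *The map $\bar\mu\mapsto\int N_\kappa\,\bar\mu(d\kappa)$ is a bijection from the shift invariant ergodic Gibbs measures onto the phases.*

For two atoms this correspondence is due to Buchholz [9]. Appendix A gives a proof in our setting.

## 4 Basic properties of the random conductance model

**Monotonicity.** For $C'>C$ the ratio $\gamma(s\mid C')/\gamma(s\mid C)$ is strictly increasing in $s$. Holley's theorem [16, Theorem 4.8] therefore applies; its proof by coupled heat bath chains is unchanged for countable $S$. It has the following standard consequences.

* The kernel $\gamma_E(\cdot\mid\kappa)$ is stochastically increasing in $\kappa$.
* As $E\uparrow\mathbf E$, the kernels with the constant boundary conditions $\underline\kappa\equiv\min S$ and $\overline\kappa\equiv\max S$ converge to Gibbs measures $\bar\mu^0$ and $\bar\mu^1$. Both are tail trivial and invariant under all lattice symmetries. Every Gibbs measure satisfies $\bar\mu^0\preceq\bar\mu\preceq\bar\mu^1$.
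* If the one-bond kernels on labels for two parameter values are stochastically ordered for every boundary condition, then so are the two measures $\bar\mu^1$.

In particular a phase exists, and it is unique if and only if the Gibbs measure is unique.

We also use some general facts [15, Chapters 4, 7 and 14]. Ergodic components of shift invariant Gibbs measures are Gibbs, and so are Gibbs measures conditioned on tail events. Since the kernels are continuous, a weak limit of Gibbs measures along converging parameters is Gibbs for the limiting parameter. Finally, the densities with respect to $\rho^{\otimes E}$ are bounded, so the limits defining $\bar\mu^0$ and $\bar\mu^1$ hold for all local events.

**Lemma 4.1.** *Let $\bar\mu\preceq\bar\mu'$ be distinct Gibbs measures. Let $F(s,C)$ be bounded, increasing in both variables, and non-constant in $s\in S$ for each $C$. Then $\bar\mu(F(\kappa_e,C_e))<\bar\mu'(F(\kappa_e,C_e))$ for every bond $e$.*

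*Proof.* The two expectations are those of the strictly increasing function $\sum_sF(s,C_e)\gamma(s\mid C_e)$ of $C_e$. Take a coupling with $\kappa\le\kappa'$. Equality of the expectations forces $C_e(\kappa)=C_e(\kappa')$ almost surely. By Lemma B.2, $\kappa_f=\kappa_f'$ for all bonds $f$ adjacent to $e$. Repeating the argument at these bonds with $F(s,C)=s$, and so on, gives $\kappa=\kappa'$. ∎

We apply the lemma to $\kappa_e$, to $\sigma_e$, and to
$$Y_e(\kappa)=N_\kappa(\cos\eta_e)=\exp\Big(-\frac1{2(\kappa_e+C_e)}\Big).\tag{4.1}$$

**Boundary conditions and pressure.** The wired measure on $S^{E_\Lambda}$ is
$$P_\Lambda(\kappa)=\frac1{Z_\Lambda(\rho)}\,(\det\Delta^\Lambda_\kappa)^{-1/2}\prod_{e\in E_\Lambda}\rho(\kappa_e).$$

**Lemma 4.2.** *The marginal on $E_\Lambda$ of any Gibbs measure has a density with respect to $P_\Lambda$ that lies between $b^{-|\partial\Lambda|/2}$ and $b^{|\partial\Lambda|/2}$.*

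*Proof.* Put $E=E_\Lambda$. The weight $(\det\Delta^\Lambda_\kappa/\det\Delta_1^\Lambda)^{-1/2}$ is obtained from $W_E(\kappa)$ by replacing $G_{\kappa^\circ}$ with $G^\Lambda_{\kappa^\circ}=G_1^\Lambda$. By Lemma B.1, the difference of these two matrices on $E\times E$ lies between $0$ and $1$ and has rank at most $|\partial\Lambda|$. The ratio of the two determinants therefore lies in $[1,b^{|\partial\Lambda|}]$. This proves the bound for each kernel $\gamma_E(\cdot\mid\kappa)$, and hence for their mixtures. ∎

For a shift invariant $\bar\mu$, let $\nu_{\bar\mu}$ be the law of $\kappa_e$ averaged over the $d$ directions. We call it the *marginal* of $\bar\mu$.

Let $\beta:S\to\mathbb R$ be continuous, and let $\bar\mu$ and $\bar\mu_\beta$ be shift invariant Gibbs measures for $\rho$ and $e^\beta\rho$ respectively. Lemma 4.2 and Jensen's inequality give, along the cubes $\Lambda=[-n,n]^d$,
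$$\nu_{\bar\mu}(\beta)-o(1)\le\frac1{|E_\Lambda|}\log\frac{Z_\Lambda(e^\beta\rho)}{Z_\Lambda(\rho)}\le\nu_{\bar\mu_\beta}(\beta)+o(1).\tag{4.2}$$
Consequently the pressure $\pi(\rho)=\limsup_n|E_\Lambda|^{-1}\log Z_\Lambda(\rho)$ satisfies
$$\pi(e^\beta\rho)\ge\pi(\rho)+\nu_{\bar\mu}(\beta).\tag{4.3}$$

**A uniqueness criterion.** The next lemma is a version of the Dobrushin argument in [9, Section 5]. Averaging over a shift invariant coupling removes the restriction $d\ge4$ made there.

**Lemma 4.3.** *Let $v$ be the supremum over $C\ge0$ of the variance of $\gamma(\cdot\mid C)$. If $b^2v<2$, the Gibbs measure is unique.*

*Proof.* The mean $m(C)$ of $\gamma(\cdot\mid C)$ satisfies
$$m'(C)=\tfrac12\operatorname{Cov}\big(s,-(s+C)^{-1}\big)\le\frac v{2(1+C)^2}.$$
Take a shift invariant coupling $\kappa^0\le\kappa^1$ of $\bar\mu^0$ and $\bar\mu^1$; one is obtained by averaging any monotone coupling over shifts. Put $\delta=\kappa^1-\kappa^0$, $\kappa^t=\kappa^0+t\delta$ and $G_t=G_{\kappa^t}$. Since $\frac d{dt}G_t=-G_t\delta G_t$, formula (3.3) gives
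$$\frac d{dt}C_e(\kappa^t)=\big(\kappa_e^t+C_e(\kappa^t)\big)^2\sum_{f\ne e}G_t(e,f)^2\delta_f .$$
Using $\kappa_e^t+C_e\le b(1+C_e)$, we obtain
$$\mathbb E\,\delta_e=\mathbb E\big[m(C_e(\kappa^1))-m(C_e(\kappa^0))\big]\le\frac{b^2v}2\int_0^1\mathbb E\sum_fG_t(e,f)^2\delta_f\,dt .$$
Sum over the $d$ bonds that start at the origin. Shift invariance allows us to exchange the roles of $e$ and $f$, and $\sum_fG_t(f,e)^2\le1$. The sum of the $\mathbb E\delta_e$ is therefore at most $b^2v/2$ times itself, so it vanishes. ∎

**Corollary 4.4.** *For (3.1) with $w\in\mathcal W_1$, every point with $q\le3/2$ is a uniqueness point. For every $Q$ there are $\varepsilon_Q>0$ and $h_Q<\infty$ such that, for $w\in\mathcal W_{\varepsilon_Q}$, every point with $q\le Q$ and $|h|\ge h_Q$ is a uniqueness point.*

*Proof.* In the first case $b\le2$ and $v\le1/4$. In the second case $b\le5Q/4$, and for $w\in\mathcal W_\varepsilon$ the measure $\gamma(\cdot\mid C)$ has mass at most $\sqrt b\,(\varepsilon+2e^{-|h|})$ outside a single atom. So $v$ is as small as we wish. ∎

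## 5 The phase rule

**Tails of the cavity conductance.** Let $\underline C=C_e(\underline\kappa)$ and $\overline C=C_e(\overline\kappa)$ be the extreme values of $C_e$. The next lemma shows that a single bond can recognise the extreme phases.

**Lemma 5.1.** *Let $\bar\mu\ne\bar\mu^0$ be a shift invariant ergodic Gibbs measure. Then for every bond $e$*
$$\lim_{\delta\downarrow0}\frac{\bar\mu(C_e\le\underline C+\delta)}{\bar\mu^0(C_e\le\underline C+\delta)}=0 .$$
*If $\bar\mu\ne\bar\mu^1$, the same holds for $\bar\mu^1$ and the events $\{C_e\ge\overline C-\delta\}$.*

*Proof.* We prove the first statement. The second follows by reversing the order. The event $A_\delta=\{C_e\le\underline C+\delta\}$ is decreasing. It contains a neighbourhood of $\underline\kappa$, so it has positive probability.

*Step 1: likelihood ratios.* For finite $E$ and $\omega\in S^E$ put
$$r_E(\omega)=\frac{\bar\mu(\kappa_E=\omega)}{\bar\mu^0(\kappa_E=\omega)}.$$
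This function is continuous, because the densities of $\gamma_E$ are continuous and positive. We claim that it is increasing.

Let $D\supset E$ be finite and let $\lambda$ be any boundary condition. By the likelihood ratio property of (3.5), $R=\gamma_D(\cdot\mid\lambda)/\gamma_D(\cdot\mid\underline\kappa)$ is increasing in each coordinate. The ratio of the two marginals at $\omega$ is the expectation of $R(\omega,\cdot)$ under $\gamma_{D\setminus E}(\cdot\mid\omega,\underline\kappa)$, so it is increasing in $\omega$. Integrating $\lambda$ against $\bar\mu$ and letting $D\uparrow\mathbf E$ proves the claim.

Similarly, $\bar\mu(\cdot\mid\kappa_E=\omega)$ is a mixture of the kernels $\gamma_{D\setminus E}(\cdot\mid\omega,\lambda)$. These dominate $\gamma_{D\setminus E}(\cdot\mid\omega,\underline\kappa)$, which converges to $\bar\mu^0(\cdot\mid\kappa_E=\omega)$. Hence $\bar\mu(A_\delta\mid\omega)\le\bar\mu^0(A_\delta\mid\omega)$, and summing over $\omega$ gives
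$$\bar\mu(A_\delta)\le\bar\mu^0(A_\delta)\,\sup_{\kappa\in A_\delta}r_E(\kappa_E).\tag{5.1}$$

*Step 2: the event $A_\delta$ controls a hyperplane.* Let $\mathbf P_e$ be the set of bonds other than $e$ that cross the hyperplane bisecting $e$. By Lemma B.2, $C_e(\kappa)=\underline C$ implies $\kappa=\underline\kappa$ on $\mathbf P_e$. Let $E\subset\mathbf P_e$ be finite. By compactness, the supremum in (5.1) tends to $r_E(\underline\kappa_E)=\min r_E$ as $\delta\downarrow0$. Thus
$$\limsup_{\delta\downarrow0}\frac{\bar\mu(A_\delta)}{\bar\mu^0(A_\delta)}\le\frac{\bar\mu(B)}{\bar\mu^0(B)}\tag{5.2}$$
for every non-empty event $B$ that depends on finitely many bonds of $\mathbf P_e$.

*Step 3: the measures are singular on the hyperplane.* Let $B_\infty$ be the event that the averages of $\kappa_f$ over growing cubes in $\mathbf P_e$ converge to $\bar\mu^0(\kappa_e)$. The ergodic theorem and tail triviality give $\bar\mu^0(B_\infty)=1$.

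Suppose that $\bar\mu(B_\infty)>0$. Then $\bar\mu(\cdot\mid B_\infty)$ is a Gibbs measure that is invariant under shifts along the hyperplane. Its expectation of $\kappa_e$ is therefore $\bar\mu^0(\kappa_e)$. By Lemma 4.1 it equals $\bar\mu^0$. This is impossible, since distinct ergodic measures are mutually singular. So $\bar\mu(B_\infty)=0$, and approximating $B_\infty$ by local events in (5.2) finishes the proof. ∎

**Generic weights.** For the rest of this section $\rho$ is given by (3.1), with $q\ge3/2$ and all $w_j>0$. For a shift invariant Gibbs measure $\bar\mu$, let $\chi_{\bar\mu}$ be the law of $C_e$ averaged over directions. Let $\mathcal M$ be the convex set of all these laws.

By (3.5), the marginal $\nu_{\bar\mu}$ is a linear function of $\chi_{\bar\mu}$. In particular
$$n_j(\bar\mu):=\nu_{\bar\mu}(\{\xi_j,q\xi_j\})=w_j\int\frac{(\xi_j+C)^{-1/2}+e^h(q\xi_j+C)^{-1/2}}{z(C)}\,\chi_{\bar\mu}(dC).\tag{5.3}$$

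**Lemma 5.2.** *The map $\chi\mapsto(n_j)_{j\ge1}$ in (5.3) is injective on finite signed measures on $[\underline C,\overline C]$.*

*Proof.* As a function of $\xi_j$, the integral is real analytic on $(0,\infty)$. If it vanishes along the sequence $\xi_j\to1$, it vanishes identically. Expanding at infinity gives
$$\binom{-1/2}k\big(1+e^hq^{-k-1/2}\big)\int\frac{C^k}{z(C)}\,\chi(dC)=0\qquad\text{for all }k\ge0.$$
Hence $\chi=0$. ∎

**Lemma 5.3.** *For almost every $w\in\mathcal W_\varepsilon$, the affine dimension of $\mathcal M$ is at most two at every $(h,q)$. It equals two at no more than countably many points.*

*Proof.* Let $k\in\{2,3\}$ and suppose that $\dim\mathcal M\ge k$ at $(h,q,w)$. By Lemma 5.2 there is a set $J\subset\{1,2,\dots\}$ of size $k$ such that the convex set of vectors $(n_j(\bar\mu))_{j\in J}$ has non-empty interior. It then contains a closed ball with rational centre $a$ and rational radius $r>0$.

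Freeze the weights outside $J$, and write the pressure as $\pi(\theta,t)$ with $\theta=(h,\log q)$ and $t=(\log w_j)_{j\in J}$. By (4.3), every vector in the ball is a subgradient of $\pi(\theta,\cdot)$ at $t$. Thus
$$\pi(\theta,t')\ge\pi(\theta,t)+a\cdot(t'-t)+r|t'-t|\qquad\text{for all }t'\in\mathbb R^J.\tag{5.4}$$

Fix $J$, $a$, $r$ and the frozen weights, and let $\mathcal B$ be the set of pairs $(\theta,t)$ that satisfy (5.4). Replacing $q$ by $q'\ge q$ multiplies $\det\Delta^\Lambda_\kappa$ by a factor in $[1,(q'/q)^{|\Lambda|}]$. It follows that
$$|\pi(\theta,t)-\pi(\theta',t)|\le|\theta-\theta'|_1 .$$
For two points of $\mathcal B$, adding the two inequalities (5.4) gives
$$2r|t-t'|\le\pi(\theta,t')-\pi(\theta',t')+\pi(\theta',t)-\pi(\theta,t)\le2|\theta-\theta'|_1 .$$
So $\mathcal B$ is the graph of a Lipschitz map from a subset of $\mathbb R^2$ to $\mathbb R^k$.

For $k=3$ the image of this map is a null set. For $k=2$ the area formula shows that almost every $t$ has countably many preimages. Condition (5.4) is Borel in $(\theta,w)$, so the corresponding exceptional sets of $w$ are analytic and hence measurable. Fubini's theorem and a countable union over $(J,a,r)$ complete the proof. ∎

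**Measures with the same marginal.** Let $\mathcal N$ be the compact convex set of marginals of shift invariant Gibbs measures. By Lemma 5.2 it is an injective linear image of $\mathcal M$.

**Lemma 5.4.** *Each extreme point of $\mathcal N$ is the marginal of only one shift invariant Gibbs measure.*

*Proof.* Let $\bar\mu$ and $\bar\mu'$ have the extreme marginal $\nu$. We couple their restrictions to $E=E_\Lambda$ as in the proof of the four functions theorem in [18]. Enumerate the bonds and sample $\kappa$ and $\kappa'$ one bond at a time, applying the two conditional quantile functions to a common uniform variable. Let $\alpha^+$ and $\alpha^-$ be the laws of $\kappa\vee\kappa'$ and $\kappa\wedge\kappa'$. We claim that the relative entropies satisfy
$$\operatorname{Ent}(\alpha^+|P_\Lambda)+\operatorname{Ent}(\alpha^-|P_\Lambda)\le\operatorname{Ent}(\bar\mu_E|P_\Lambda)+\operatorname{Ent}(\bar\mu'_E|P_\Lambda)\le|\partial\Lambda|\log b .\tag{5.5}$$

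The second inequality is Lemma 4.2. For the first, normalise $\rho$ and consider one step of the coupling. Given the joint past, let $F,F'$ be the two distribution functions. The minimum and the maximum have distribution functions $F\vee F'$ and $F\wedge F'$. At each atom, their two masses lie between the two original masses and have the same sum. By convexity of $x\log x$, the sum of the entropies relative to $\rho$ does not increase.

The chain rule and convexity of relative entropy now give the first inequality in (5.5) with $\rho^{\otimes E}$ in place of $P_\Lambda$. We may pass to $P_\Lambda$ because $\log\det\Delta^\Lambda_\kappa$ is submodular: its mixed second derivatives are $-G^\Lambda_\kappa(e,f)^2\le0$. This proves (5.5).

Along a subsequence of cubes, the one-bond marginals of $\alpha^\pm$, averaged over $E$, converge to limits $\nu^\pm$. They satisfy $\nu^++\nu^-=2\nu$. For continuous $\beta$ and $t>0$, the entropy inequality and (5.5) give
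$$t\sum_{e\in E}\alpha^\pm(\beta(\kappa_e))\le\log\frac{Z_\Lambda(e^{t\beta}\rho)}{Z_\Lambda(\rho)}+|\partial\Lambda|\log b .$$
By (4.2), $\nu^\pm(\beta)\le\nu_{\bar\mu_{t\beta}}(\beta)$. Letting $t\downarrow0$ yields $\nu^\pm(\beta)\le\max_{\nu'\in\mathcal N}\nu'(\beta)$. By the Hahn–Banach theorem, $\nu^\pm\in\mathcal N$.

Since $\nu$ is extreme, $\nu^+=\nu^-$. Hence $|E|^{-1}\sum_e\mathbb E|\kappa_e-\kappa_e'|\to0$ along the subsequence. Averaging a local Lipschitz function over its translates in $\Lambda$ shows that $\bar\mu=\bar\mu'$. ∎

*Proof of Theorem 2.3.* Take $w$ as in Lemma 5.3, with all $w_j>0$. By Corollary 4.4 we may assume that $q\ge3/2$ and $\bar\mu^0\ne\bar\mu^1$. Let $\chi^0,\chi^1\in\mathcal M$ be the corresponding laws, and let $\chi,\chi'$ belong to ergodic Gibbs measures other than $\bar\mu^0$ and $\bar\mu^1$. Suppose that
$$c_0\chi^0+c_1\chi^1+c\chi+c'\chi'=0.$$
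Evaluate this on $[\underline C,\underline C+\delta]$, divide by the mass that $\chi^0$ gives to the interval, and let $\delta\downarrow0$. Lemma 5.1 gives $c_0=0$. The other endpoint gives $c_1=0$.

If $\chi\ne\chi'$, the four laws are therefore linearly independent, which contradicts $\dim\mathcal M\le2$. So the ergodic Gibbs measures yield at most three points of $\mathcal M$. These points are linearly independent by the same argument. By the ergodic decomposition their convex hull is $\mathcal M$, so they are its extreme points.

By Lemma 5.4, each of them comes from a single Gibbs measure. There are thus at most three phases, and three only where $\dim\mathcal M=2$. ∎

## 6 Reflection positivity and the critical point

In this section $d\ge3$, and $K$ denotes constants that depend only on $d$.

**A uniform variance bound.** The classical infrared bound controls the heights. We need to control a nonlinear function of the gradients, because the phases differ in their stiffness. Write $X_{x,i}=\cos\eta_{(x,x+e_i)}$ and
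$$M^i_L=L^{-d}\sum_{x\in[0,L)^d}X_{x,i}.$$

**Proposition 6.1.** *Let $\rho$ be as in Section 3 and suppose that there is a unique phase $\mu$. Then $\operatorname{Var}_\mu(M_L^1)\le KL^{-2/5}$ whenever $L$ is a power of two.*

The important point is that $K$ does not depend on $\rho$.

*Proof.* Norms are taken in $L^2(\mu)$.

*Step 1: reflection positivity.* The field with potential $V$ and zero heights outside $\Lambda$ has law $\mu_\Lambda=\int N^\Lambda_\kappa\,P_\Lambda(d\kappa)$. The conditional laws of $P_\Lambda$ are given by (3.4) with $G^\Lambda$ in place of $G$. By Lemma B.1 they converge uniformly to $\gamma$, so every limit point of $P_\Lambda$ is Gibbs. Uniqueness and Lemma B.1 give $\mu_\Lambda\to\mu$ along any sequence of boxes that exhausts $\mathbb Z^d$.

Let $\vartheta$ be the reflection in $\{x_i=0\}$ or in $\{x_i=x_j\}$. In a centred cube, given the heights on the hyperplane, the two sides are independent and their laws are mirror images. Hence
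$$\mu(F\cdot\vartheta F)\ge0\tag{6.1}$$
for every finite linear combination $F$ of variables $\cos\eta_e$ with $e$ in one closed half space.

*Step 2: neighbouring slices.* Fix $i\ne j$. Let $S_n$ be the average of $X_{x,j}$ over the $L^{d-1}$ sites with $x_i=n$ and all other coordinates in $[0,L)$. Put $D(n)=\|S_n-S_0\|^2$. We show that
$$D(1)\le KL^{1-d}.\tag{6.2}$$

We work under $\mu_\Lambda$ in a large box that is symmetric about $\{x_i=1/2\}$. For $y\in\Lambda$ with $y_i=0$, write $y'=y+e_i$ and split the weight of the bond $(y,y')$ as
$$e^{-V(\varphi_{y'}-\varphi_y)}=\int\rho(d\kappa_y)\sqrt{2\kappa_y/\pi}\int dm_y\;e^{-\kappa_y(\varphi_y-m_y)^2}\,e^{-\kappa_y(\varphi_{y'}-m_y)^2}.$$
Regard the $(\kappa_y,m_y)$ as additional random variables. Given all of them, the two sides of the box are independent and their laws are mirror images. Given $\varphi$ and the $\kappa_y$, the variables $\zeta_y=2m_y-\varphi_y-\varphi_{y'}$ are independent centred Gaussians with variances $1/\kappa_y\le1$.

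For $z=y+e_j$ put $c=\exp\big(\frac1{2\kappa_y}+\frac1{2\kappa_z}\big)$, which is at most $\exp(1)$, and define
$$\check X_{y',j}=c\cos\big((2m_z-\varphi_z)-(2m_y-\varphi_y)\big)=c\cos(\varphi_{z'}-\varphi_{y'}+\zeta_z-\zeta_y).$$
The first expression involves only the left side and the additional variables. The second shows that the conditional mean given $\varphi$ and the $\kappa_y$ is $X_{y',j}$.

Let $\check S_1$ be the average of these estimators over the slice, and let $\check S_0$ be its mirror image. Write $\check S_n=S_n+R_n$ for $n=0,1$. The function $S_0-\check S_1$ has mirror image $S_1-\check S_0$. Conditional independence of the two sides gives
$$0\le\mathbb E\big[(S_0-\check S_1)(S_1-\check S_0)\big]=-\mathbb E(S_1-S_0)^2+\mathbb E[R_0R_1].$$
The cross terms vanish because $R_0$ and $R_1$ have conditional mean zero. Each $R_n$ is an average of $L^{d-1}$ bounded, conditionally centred terms, and each term is conditionally independent of all but two of the others. So $\mathbb E[R_0R_1]\le KL^{1-d}$. Letting $\Lambda\uparrow\mathbb Z^d$ proves (6.2).

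*Step 3: distant slices.* Applying (6.1) to $F=S_n-S_0$ gives
$$D(2n)=\|F-\vartheta F\|^2\le2D(n).$$
Hence $D(L)\le KL^{2-d}$. Let $\tau_x$ denote the shift by $x$. Averaging over $L$ slices and using $d\ge3$, we obtain
$$\|M^j_L\circ\tau_{Le_i}-M^j_L\|\le KL^{-1/2}\qquad(i\ne j).\tag{6.3}$$

*Step 4: comparison of directions.* For $i\ne j$ put $U_x=X_{x,i}-X_{x,j}$. In the $(i,j)$ coordinate plane, let $s_L$ be the norm of $\sum U_x$ over the square $[0,L)^2$. Let $t_L$ be the norm of the sum over the triangle $T_L=\{0\le x_j<x_i<L\}$.

The reflection $\vartheta$ in $\{x_i=x_j\}$ maps $U_x$ to $-U_{\vartheta x}$. By (6.1), the sums over $T_L$ and over $\vartheta T_L$ have a non-positive scalar product. The diagonal of the square has $L$ sites, so
$$s_L\le\sqrt2\,t_L+2L.$$
The triangle $T_{2L}$ consists of two translates of $T_L$ and one square. Hence
$$t_{2L}\le2t_L+s_L\le(2+\sqrt2)\,t_L+2L.$$
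Since $2+\sqrt2<2^{9/5}$, we get $s_L\le KL^{9/5}$. Averaging over the remaining coordinates gives
$$\|M^i_L-M^j_L\|\le KL^{-1/5}.\tag{6.4}$$

*Conclusion.* By (6.3) and (6.4), $\|M^1_L\circ\tau_{Le_i}-M^1_L\|\le KL^{-1/5}$ for every $i$, including $i=1$. Since $M^1_{2L}$ is the average of $2^d$ translates of $M_L^1$, it follows that $\|M^1_{2L}-M^1_L\|\le KL^{-1/5}$. We sum this over dyadic scales and use that $M^1_L\to\mu(X_{0,1})$ by ergodicity. ∎

From now on $\rho$ is given by (3.1), with $w\in\mathcal W_1$ and $q>5/4$.

**Corollary 6.2.** *Let uniqueness points $(h_n,q_n)$ converge to $(h,q)$, and let their Gibbs measures converge to $\bar\mu$. Then almost all ergodic components of $\bar\mu$ give the same expectation to $Y_{(0,e_1)}$.*

*Proof.* By (4.1), the average of $Y_{(x,x+e_1)}$ over $[0,L)^d$ is the conditional expectation of $M^1_L$ given $\kappa$. Its variance at $(h_n,q_n)$ is therefore at most $KL^{-2/5}$. This average is continuous in the labels and in $q$, so the bound also holds under $\bar\mu$. Now let $L\to\infty$. ∎

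**Lines of constant density.** Let $H(\bar\mu)$ be the density of hard bonds, and put $H^i(h,q)=H(\bar\mu^i)$. By (4.2),
$$H^1(h,q)\le H^0(h',q)\qquad\text{for }h<h'.\tag{6.5}$$
Since limits of Gibbs measures are Gibbs, $H^1$ is upper semicontinuous and $H^0$ is lower semicontinuous. Under (3.5), the odds that a bond is hard lie in $[e^hq^{-1/2},e^h]$. For $\alpha\in(0,1)$ we may therefore define the locally bounded function
$$h_\alpha(q)=\min\{h:\ H^1(h,q)\ge\alpha\}.$$
At the point $(h_\alpha(q),q)$ we have $H^0\le\alpha\le H^1$. Conversely, if $H^0(h,q)<\alpha<H^1(h,q)$, then $h=h_\alpha(q)$ by (6.5).

**Lemma 6.3.** *For every $R$ there is $K_R$, independent of $\alpha$, such that $h_\alpha$ is $K_R$-Lipschitz on each subinterval of $(5/4,R]$ on which $|h_\alpha|\le R$.*

*Proof.* For $|h|\le R$ and $q\le R$, the conditional probability $P$ that a bond is hard lies in $[\delta,1-\delta]$, with $\delta=\delta(R)>0$. Put $K_R=2/\delta$. Let $u=|q-q'|\le1/K_R$ and $s=K_Ru$. We compare the one-bond kernels at $(h,q)$ and $(h+s,q')$ for the same surrounding labels.

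The quantity $\kappa_e+C_e$ is increasing and homogeneous of degree one in $\kappa$. Passing from $q$ to $q'$ therefore changes it by a factor in $[e^{-u},e^u]$. So the probability of each hard label is multiplied by at least
$$\frac{e^{-u}}{1-(1-P)(1-e^{-s})}\ge\frac{e^{-u}}{1-u}\ge1.$$
The probability of each soft label is multiplied by at most
$$\frac{e^u}{1+P(e^s-1)}\le\frac{e^u}{1+2u}\le1 .$$
The kernels are thus stochastically ordered, and $H^1(h+s,q')\ge H^1(h,q)$. Taking $h=h_\alpha(q)$ gives $h_\alpha(q')\le h_\alpha(q)+K_R|q-q'|$. Exchanging $q$ and $q'$ finishes the proof. ∎

**Lemma 6.4.** *Let $(h_0,q_0)$ be a coexistence point with finitely many phases. Then there is $\alpha$ such that $h_\alpha(q_0)=h_0$ and $(h_\alpha(q),q)$ is a coexistence point for all $q$ near $q_0$.*

*Proof.* By Lemma 4.1, every ergodic Gibbs measure other than $\bar\mu^0$ has strictly larger values of $H$ and of the mean of $Y_{(0,e_1)}$. Choose $\alpha>H^0(h_0,q_0)$ smaller than the finitely many other values of $H$. Then $h_\alpha(q_0)=h_0$.

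Suppose that $(h_\alpha(q_n),q_n)$ are uniqueness points with $q_n\to q_0$. Their Gibbs measures have $H=\alpha$. By Lemma 6.3, a subsequence converges to a shift invariant Gibbs measure $\bar\mu$ at $(h_0,q_0)$, and $H(\bar\mu)=\alpha$.

By Corollary 6.2, either $\bar\mu=\bar\mu^0$ or $\bar\mu^0$ has weight zero in the ergodic decomposition of $\bar\mu$. In the first case $H(\bar\mu)<\alpha$, and in the second $H(\bar\mu)>\alpha$. Both are contradictions. ∎

**Coexistence for large $q$.** Proposition 6.1 also provides the transition from which the line starts. As in [9], we estimate the determinant with the Kirchhoff formula.

**Proposition 6.5.** *There is $q_1=q_1(d)$ such that $(h_{1/2}(q),q)$ is a coexistence point for all $q\ge q_1$ and all $w\in\mathcal W_1$.*

*Proof.* Call a vertex *mixed* if it meets both hard and soft bonds. We first show that every shift invariant Gibbs measure satisfies
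$$\bar\mu(0\text{ is mixed})\le K/\log q.\tag{6.6}$$

Normalise $\rho$, so that hard labels have total mass $p$. Let $\Lambda$ be a cube with $n$ sites and put $E=E_\Lambda$, so that $dn\le|E|\le2dn$. Let $\omega\subset E$ be the set of hard bonds. Let $k$ be the number of clusters of $\omega$ contained in $\Lambda$, counting isolated sites.

The wired graph has a spanning tree with $n-k$ hard bonds, so $\det\Delta^\Lambda_\kappa\ge q^{n-k}$. Hadamard's inequality, applied to the configurations that are entirely soft or entirely hard, gives
$$Z_\Lambda\ge(4d)^{-n/2}\max\big\{(1-p)^{|E|},\,p^{|E|}q^{-n/2}\big\}\ge(4d)^{-n/2}p^{|\omega|}(1-p)^{|E|-|\omega|}q^{-|\omega|/(2d)} .$$
The second step bounds the maximum from below by a weighted geometric mean. Consequently
$$P_\Lambda(\omega)\le(4d)^{n/2}q^{-\frac12(n-k-|\omega|/d)} .$$

Let $s(x)$ be the number of soft bonds at $x$, and let $\mathfrak m$ be the number of mixed vertices in $\Lambda$. An isolated site has $s(x)=2d$. For a finite cluster with at least two sites, the sum of $s(x)$ is at least $4d-2\ge3d$, as one sees by projecting along the coordinate axes. Hence
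$$n-k-\frac{|\omega|}d\ge\frac1{2d}\sum_{x\in\Lambda}s(x)-k-|\partial\Lambda|\ge\frac{\mathfrak m}{6d}-|\partial\Lambda| .$$
It follows that $P_\Lambda(q^{\mathfrak m/(12d)})\le2^{|E|}(4d)^{n/2}q^{|\partial\Lambda|/2}$. Lemma 4.2 and Jensen's inequality give (6.6) as $n\to\infty$.

Now suppose that $(h_{1/2}(q),q)$ is a uniqueness point, so that each bond is hard with probability $1/2$. Fix $L$. By (6.6), if $q$ is large depending on $L$ and $d$, then the bonds meeting $[0,L)^d$ are all hard with probability at least $1/3$, and all soft with probability at least $1/3$.

On the first event, $G_\kappa(e,e)\le1/q$ for the bonds $e$ that occur in $M_L^1$. On the second, $G_\kappa(e,e)\ge1/(4d)$, by testing (3.3) with the indicator of an endpoint of $e$. For $q\ge8d$, formula (4.1) therefore gives
$$\operatorname{Var}(M^1_L)\ge\tfrac19\big(e^{-1/(16d)}-e^{-1/(8d)}\big)^2.$$
For a sufficiently large $L=L(d)$ this contradicts Proposition 6.1. ∎

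**The end of the line.** We can now prove the main results.

*Proof of Theorem 2.2.* Let $\varepsilon\le\varepsilon_Q$ as in Corollary 4.4, and take $w$ as in Theorem 2.3. Every coexistence point with $q\le Q$ satisfies $q>3/2$ and $|h|\le h_Q$. Put $R=\max(Q,h_Q)$.

Consider all $K_R$-Lipschitz functions $h$ on intervals $(a,q_0]$ that take the value $h_0=\log\frac{p_0}{1-p_0}$ at $q_0$ and whose graphs consist of coexistence points. By Theorem 2.3 and Lemmas 6.3 and 6.4, such functions exist. By Zorn's lemma, one of them is maximal under extension. Let its domain be $(q_*,q_0]$. Then $q_*\ge3/2$, and $h$ extends continuously to $q_*$.

Suppose that $(h(q_*),q_*)$ were a coexistence point. It would have at most three phases, so Lemmas 6.3 and 6.4 would extend $h$ to the left of $q_*$ with the same Lipschitz constant. This contradicts maximality. Hence $(h(q_*),q_*)$ is a uniqueness point, and by construction it is a limit of coexistence points. ∎

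*Proof of Theorem 2.1.* Use the curve $h_{1/2}$ on $[q_1,\infty)$, and continue it to the left by Theorem 2.2 with $Q=q_1$. This gives statements 1 and 2.

For statement 3, let $\bar\mu_n$ be the Gibbs measure that corresponds to $\mu_n$. Every limit point of $(\bar\mu_n)$ is Gibbs at the critical point, where the Gibbs measure is unique. So $\bar\mu_n$ converges to that measure. Since $N_\kappa$ is weakly continuous in $\kappa$, Proposition 3.1 gives $\mu_n\to\mu_c$. ∎

**Open questions.** For $w=0$, the proof above shows that the line ends either at a critical point or at a point with infinitely many phases. We cannot exclude the second possibility. In dimension two the phase rule holds, but (6.3) gives no decay, so the existence of a critical point remains open. Finally, one expects the susceptibility of the hard bond density to diverge at the critical point, with Ising exponents. Our method does not give this.

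## Appendix A. Proof of Proposition 3.1

We use [8, Lemmas 3.2 and 3.4], which state the following. If $\rho$ has compact support in $(0,\infty)$ and $\mu$ is a phase, then the extension of $\mu$ is shift invariant and ergodic, and the conditional law of $\eta$ given $\kappa$ is $N_\kappa$.

Let $\bar\mu$ be any probability measure on $S^{\mathbf E}$ and put $\tilde\mu=\bar\mu(d\kappa)N_\kappa(d\eta)$. By (3.4) and Bayes' formula, the law of $\kappa_E$ given $\eta$ and $\kappa_{E^c}$ is proportional to
$$\bar\mu(\kappa_E\mid\kappa_{E^c})\,W_E(\kappa)^{-1}\,e^{-\frac12\sum_{e\in E}\kappa_e\eta_e^2}.$$
This equals the product of the laws (3.2) for all finite $E$ if and only if $\bar\mu$ is Gibbs. Together with the cited lemmas, this shows that every phase has the form $\int N_\kappa\,\bar\mu(d\kappa)$ with $\bar\mu$ an ergodic Gibbs measure.

Conversely, let $\bar\mu$ be an ergodic Gibbs measure and let $\mu$ be the $\eta$-marginal of $\tilde\mu$. We have just seen that, given $\eta$, the conductances are independent with laws (3.2). In particular $\mu$ determines $\bar\mu$, so the map is injective.

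Condition on $\eta$ and $\kappa$ outside $E_\Lambda$. The law of $\kappa_{E_\Lambda}$ given the heights, and the law of the heights in $\Lambda$ given $\kappa$, are the two conditional laws of the measure
$$e^{-\frac12\sum_{e\in E_\Lambda}\kappa_e\eta_e^2}\;\rho^{\otimes E_\Lambda}(d\kappa)\,d\varphi_\Lambda.$$
Since the density is positive, these two conditional laws determine the joint law. Summing over $\kappa_{E_\Lambda}$ gives the DLR equation for $V$.

Clearly $\mu$ is shift invariant, with $\mu(\eta_e)=0$ and $\mu(\eta_e^2)\le1$. To see that it is ergodic, let $F$ be a bounded local Lipschitz function. Since $G_\kappa\le1$, the Gaussian Poincaré inequality shows that the average of $F$ over the shifts in $\Lambda$ has $N_\kappa$-variance $O(1/|\Lambda|)$, uniformly in $\kappa$. Its $N_\kappa$-mean converges to a constant because $\bar\mu$ is ergodic. Hence $\mu$ is ergodic. ∎

## Appendix B. Facts on discrete elliptic equations

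**Lemma B.1.** *Let $\kappa_n\to\kappa$ pointwise in $[1,b]^{\mathbf E}$, and let $\Lambda_n$ be boxes that exhaust $\mathbb Z^d$. Then $G_{\kappa_n}\to G_\kappa$ and $G^{\Lambda_n}_{\kappa_n}\to G_\kappa$ strongly. In particular, $G^\Lambda_\kappa(e,f)\to G_\kappa(e,f)$ uniformly in $\kappa$.*

*Moreover, the restriction of $G_\kappa-G^\Lambda_\kappa$ to $E_\Lambda\times E_\Lambda$ lies between $0$ and $1$ and has rank at most $|\partial\Lambda|$.*

*Proof.* Let $\Pi_\Lambda$ be the projection onto gradients of functions supported in $\Lambda$. An element of $\mathcal H$ that is orthogonal to all these spaces has harmonic, square summable components, so it vanishes. Thus $\Pi_{\Lambda_n}\to\Pi$ strongly. We have
$$G^\Lambda_\kappa=b^{-1}\sum_{k\ge0}\Pi_\Lambda\big((1-\kappa/b)\Pi_\Lambda\big)^k,$$
and the same formula holds for $G_\kappa$ with $\Pi$ in place of $\Pi_\Lambda$. The $k$-th term has norm at most $(1-1/b)^k$ and converges strongly. This proves the convergence. Uniformity follows from the compactness of $[1,b]^{\mathbf E}$.

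The operator $\kappa^{1/2}(G_\kappa-G_\kappa^\Lambda)\kappa^{1/2}$ is the orthogonal projection onto the fields $\kappa^{1/2}\nabla u\in\ell^2(\mathbf E)$ with $u$ harmonic in $\Lambda$ for the conductances $\kappa$. On $E_\Lambda$ such a field is determined by the values of $u$ on $\partial\Lambda$. This gives the last statement. ∎

**Lemma B.2.** *Let $\kappa\le\kappa'$ and $C_e(\kappa)=C_e(\kappa')$. Then $\kappa_f=\kappa'_f$ for every bond $f\ne e$ that shares a vertex with $e$. If $\kappa$ or $\kappa'$ is constant, then also $\kappa_f=\kappa_f'$ for every bond $f\ne e$ that crosses the hyperplane bisecting $e$.*

*Proof.* Let $e=(x,y)$, and let $u$ be the unique minimiser in (3.3) for $\kappa'$ with $u(x)=0$ and $u(y)=1$. Its energy for $\kappa$ is at most $C_e(\kappa')=C_e(\kappa)$. So $u$ is also the minimiser for $\kappa$, and $\kappa_f=\kappa'_f$ whenever $f\ne e$ and $\nabla_fu\ne0$.

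Truncation shows that $0\le u\le1$. The function $u$ is harmonic on the connected set $\mathbb Z^d\setminus\{x,y\}$, so the strong maximum principle gives $0<u<1$ there. This proves the first statement.

For constant conductances, uniqueness shows that $v=u-\frac12$ is odd under the reflection in the bisecting hyperplane. Replacing $v$ by $|v|$ on the side of $y$, and by $-|v|$ on the other side, does not increase the energy. Hence $v\ge0$ on the side of $y$. If $v$ vanished at a site on that side, harmonicity and oddness would make it vanish at all neighbouring sites. Repeating this would give $v(y)=0$, which is false. So $v>0$ on the side of $y$, and $\nabla_fu\ne0$ for every bond that crosses the hyperplane. ∎
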